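# Pure capillary solitary waves with constant vorticity: large amplitude and the sharp range for waves of depression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao, Liang, To and Zhang constructed small pure capillary solitary waves in finite depth, for dimensionless surface tension $\sigma>1/3$ and vorticity $\omega=1+\varepsilon$ with $\varepsilon>0$ sufficiently small. We remove the smallness assumption. For $\sigma>0$ and $\omega\le2$, we prove that a solitary wave of depression exists if and only if $1<\omega<2$ and $\omega\le\max_{0\le a<\pi}(a\cot a+\sigma a^2)$. For $\sigma\ge3/4$, solitary waves exist for every $\omega>1$ with $\omega\ne2$, and their troughs approach the bed as $\omega\to2$. All the surfaces are smooth graphs.

## 1. Introduction

### The problem

Consider steady two-dimensional water waves with surface tension, constant vorticity and no gravity. Scale the depth $d$, the speed $c$ and the density to $1$. As in [HLTZ], the parameters are $\sigma=\sigma_{\rm phys}/(c^2d)>0$ and $\omega=\omega_{\rm phys}d/c$.

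The fluid occupies $\Omega=\{0<y<Y(x)\}$. With $m=1-\omega/2$, the stream function is the bounded solution of
$$\Delta\psi=\omega\ \text{ in }\Omega,\qquad \psi(x,0)=-m,\qquad \psi(x,Y(x))=0. \tag{1}$$
Write $q=|\nabla\psi|$ on the surface, $\theta=\arctan Y'$, and $\kappa=(\sin\theta)'$ for the curvature. Bernoulli's condition is
$$2\sigma\kappa=q^2-1. \tag{2}$$
A *solitary wave* is a positive $C^2$ solution $Y\not\equiv1$ with $Y\to1$ and $Y'\to0$ as $|x|\to\infty$. It is a *wave of depression* if $Y\le1$ everywhere.

### Known results

Ifrim, Pineau, Tataru and Taylor [IPTT] proved nonexistence for $\omega=0$. The best existence result I know is that of Hsiao, Liang, To and Zhang [HLTZ]. For $\sigma>1/3$ there is an unspecified $\varepsilon_0(\sigma)>0$ such that a solitary wave exists when $\omega=1+\varepsilon$ and $0<\varepsilon<\varepsilon_0$. It satisfies
$$Y=1-3\varepsilon\,\mathrm{sech}^2\Big(\tfrac12\varepsilon^{1/2}(\sigma-\tfrac13)^{-1/2}x\Big)+O(\varepsilon^2).$$
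The related constructions of Rowan and Wan [RW] in infinite depth, and of Groves and Wahlén [GW] with gravity, also have small amplitude. Large solitary waves with vorticity are known with gravity and without surface tension [HW, CWZ].

### New results

Define
$$\omega_*(\sigma)=\max_{0\le a<\pi}\,(a\cot a+\sigma a^2),\qquad Y_1=\frac{|\omega-2|}{\omega},\qquad Y_0=\sqrt{1+3Y_1^2}-1 .$$
If $\omega>1$ and $\omega\neq2$, then $0<Y_0<Y_1<1$.

The function $a\cot a=1-2\sum_{n\ge1}a^2/(n^2\pi^2-a^2)$ is strictly concave in $a^2$, with slope $-1/3$ at $0$. Hence $\omega_*=1$ for $\sigma\le1/3$. For $\sigma>1/3$ we have $\omega_*>1$, and the unique maximiser $a\in(0,\pi)$ increases with $\sigma$ and satisfies
$$2\sigma=\frac1{\sin^2a}-\frac{\cot a}{a}. \tag{3}$$
At $\sigma=1/2$ we get $a=\pi/2$ and $\omega_*=\pi^2/8$. Also $\omega_*(3/4)\ge3+2\cot2>2$.

**Theorem 1 (existence).** Let $\omega>1$ and $\omega\neq2$.

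* (a) If $\omega\le\omega_*(\sigma)$, there is a solitary wave with $Y<1$ and $|\theta|\le a(1-Y)$ everywhere.
* (b) If $\sigma\ge3/4$, there is a solitary wave, with no upper restriction on $\omega$.

In both cases $Y$ is smooth, $Y\ge Y_0$, and $Y-1\in H^1(\mathbb R)$.

**Theorem 2 (necessary conditions).** Let $\sigma>0$ and $\omega\in\mathbb R$, and let $Y$ be a wave of depression. Then $\omega>1$, $\omega\ne2$, and
$$Y_0\le\min Y<\frac{|\omega-2|}{\omega}.$$
If $\omega<2$, then also $\omega\le\omega_*(\sigma)$.

**Corollary.** For $\omega\le2$, a wave of depression exists if and only if $1<\omega<2$ and $\omega\le\omega_*(\sigma)$.

Thus the existence statement of [HLTZ] holds for every $\sigma>1/3$ with
$$\varepsilon_0(\sigma)=\min\{1,\ \omega_*(\sigma)-1\},$$
and this value is optimal for waves of depression. The amplitude exceeds $2\varepsilon/(1+\varepsilon)$. For $\sigma\ge3/4$ it therefore tends to the full depth as $\varepsilon\to1$.

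We do not prove symmetry or uniqueness, and we do not reprove the small-$\varepsilon$ expansion. Outside the range of Theorem 1, we make no claim about waves that rise above the level $1$.

### Method

The main new step is Proposition 7, an a priori bound on the conformal map of the fluid domain. It combines the argument of Ahlfors' Schwarz lemma [A] with Bernoulli's condition.

Several other ideas are borrowed. Conformal variables and positivity of the strip kernel follow [CV, CSV]. We obtain solitary waves as limits of periodic mountain-pass solutions, as Rabinowitz [R] did for Hamiltonian systems, and select the period by a version of Struwe's monotonicity argument [S]. A mountain pass was used for periodic gravity waves in [KW]. The role of real decay exponents is analogous to that in [AT].

We use maximum principles, Schauder estimates, interpolation inequalities and boundary regularity of conformal maps without further comment.

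## 2. Preliminaries

For any surface $Y$, we let $\psi$ denote the solution of (1), whether or not (2) holds.

### Flat states and two identities

For $Y\equiv h$ the stream function is $\psi^h(y)=(y-h)(m/h+\omega y/2)$. It minimises $\int_0^h(\frac12\psi_y^2+\omega\psi+\frac12)\,dy$ under the boundary conditions in (1). Write the minimum as $S-V(h)$, where $S=1-\omega+\omega^2/3$. For $\omega>1$, $\omega\ne2$, a computation gives
$$V(h)=\frac{\omega^2(h-1)^2\big((h+1)^2-(Y_0+1)^2\big)}{24h},\qquad V'(h)=\frac{\omega^2(h^2-1)(h^2-Y_1^2)}{8h^2}.$$
So $V$ is negative and increasing on $(0,Y_0)$, it is nonnegative on $[Y_0,\infty)$, and $V(Y_1)>0=V(1)$. For a flat state, $\frac12(q^2-1)=V'(h)$.

Define the flow force
$$\Phi(x)=\int_0^{Y(x)}\big(\tfrac12\psi_y^2-\tfrac12\psi_x^2+\omega\psi+\tfrac12\big)\,dy .$$
Using (1), and $\psi_x=-Y'\psi_y$ on the surface, we find
$$\Phi'=\tfrac12(1-q^2)Y'. \tag{4}$$
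We also have $\partial_x(\psi_x\psi_y)=\partial_y(\omega\psi-\frac12\psi_y^2+\frac12\psi_x^2)$ and $1-2\omega m=(\omega-1)^2$. Hence solutions of (2) satisfy
$$\frac{d}{dx}\Big(\sigma\sin\theta+\int_0^Y\psi_x\psi_y\,dy\Big)=\tfrac12\big(\psi_y(x,0)^2-(\omega-1)^2\big). \tag{5}$$

### Regularity

**Lemma 3.** Let $Y$ be smooth, with $0<h_1\le Y\le h_2$ and $|Y'|\le M$. There are $C,\gamma>0$, depending only on $h_1,h_2,M,\omega$, such that $\int_{x_0-r}^{x_0+r}q^2\,dx\le Cr^\gamma$ for all $x_0$ and $0<r\le1$.

*Proof.* The maximum principle bounds $\psi$. Take polar coordinates $(r,\varphi)$ at $(x_0,Y(x_0))$, with $\varphi$ measured from the downward vertical. Then $\Omega$ lies in the sector $|\varphi|\le\varphi_0=\pi/2+\arctan M<\pi$.

Choose $\frac12<\nu<\nu'<\pi/(2\varphi_0)$. The barrier $r^\nu\cos\nu'\varphi$ has Laplacian at most $-cr^{\nu-2}$ in this sector, so $|\psi|\le Cr^\nu$ near the vertex. Caccioppoli's inequality gives $\int_{\Omega\cap B_r}|\nabla\psi|^2\le Cr^{2\nu}$.

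The field $2\psi_y\nabla\psi-|\nabla\psi|^2e_2$ has divergence $2\omega\psi_y$, and its flux through the surface is $q^2dx$. Integrating against a cutoff at scale $r$ gives the claim with $\gamma=2\nu-1$. ∎

For a solution of (2) with these bounds, Lemma 3 bounds $\sin\theta$ in $C^\gamma$, and hence $Y$ in $C^{1,\gamma}$. Schauder estimates and (2) then bound all derivatives of $Y$ and $\psi$. We call this argument the *bootstrap*.

A solitary wave is smooth by local Schauder theory, so the bootstrap applies to it. Consequently $Y-1$ and $\psi-\psi^1$ tend to zero at infinity with all their derivatives.

### The flow force at the lowest trough

**Lemma 4.** Let $\omega>1$, $\omega\ne2$. Let $Y\le H$ be smooth and attain its minimum $b>0$ at $x_0$. If $\omega>2$, assume $bH\le Y_1$. Then $\Phi(x_0)\ge S-V(b)$.

*Proof.* The function $k=\psi-\psi^b$ is harmonic and vanishes on the bed. On the surface it equals $-(Y-b)(m/b+\omega Y/2)$, which has one sign by hypothesis. So $k$ has one sign in $\Omega$. Since $k=k_x=0$ at $(x_0,b)$,
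$$\Phi(x_0)=S-V(b)+\tfrac12\int_0^b(k_y^2-k_x^2)(x_0,y)\,dy .$$

In the strip $0<y<b$ write $k=k^++k^-$. Here $k^\pm$ is bounded and harmonic, vanishes on the bed, and has the locally $C^{1,1}$ top data $k(x,b)\mathbf 1_{\{\pm(x-x_0)>0\}}$. In the half-strip where its data vanish,
$$k^\pm=\sum_{n\ge1}A_n^\pm e^{\pm n\pi(x-x_0)/b}\sin(n\pi y/b).$$
On $x=x_0$, Parseval's identity gives $\int k_y^2=\int(k_x^+-k_x^-)^2$. Therefore $\int(k_y^2-k_x^2)=-4\int k_x^+k_x^-$.

The Poisson kernel of the strip decreases with horizontal distance. So $k_x^+$ and $k_x^-$ have opposite signs on $x=x_0$, and the claim follows. ∎

## 3. Proof of Theorem 2

Let $b=\min Y$ and $u=\psi-\psi^1$. The function $u$ is harmonic, vanishes on the bed, and equals $(1-Y)(m+\omega Y/2)$ on the surface.

### The restrictions on $\omega$ and $\min Y$

Suppose that $\omega\le2$, or that $\omega>2$ and $b\ge Y_1$. Then the boundary values of $u$ are nonnegative and not identically zero. So $u>0$ in $\Omega$, and Hopf's lemma gives
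$$\psi_y(x,0)>1-\omega .$$
By (5), the improper integral of $P(x)=\psi_y(x,0)^2-(\omega-1)^2$ over $\mathbb R$ is zero. This excludes three cases.

* If $\omega\le1$, then $P>0$.
* If $\omega\ge2$ and $b\ge Y_1$, the subharmonic function $\psi$ is maximal on the bed. So $\psi_y(x,0)\le0$ and $P<0$.
* If $1<\omega<2$ and $b\ge Y_1$, then $\psi\le0$, and hence $\psi\le\psi^{Y_1}$ for $0<y<Y_1$. So $\psi_y(x,0)\le(\psi^{Y_1})'(0)=\omega-1$. Thus $P\le0$, with strict inequality for large $|x|$.

Therefore $\omega>1$ and $b<Y_1$. In particular $\omega\neq2$.

By (2) and (4), $\sigma(1-\cos\theta)+\Phi$ is constant, and its value at infinity is $S$. Lemma 4 with $H=1$ gives $V(b)\ge0$, that is, $b\ge Y_0$.

### The bound $\omega\le\omega_*$

Let $1<\omega<2$. Put $U(x,r)=u(x,rY(x))\ge0$ for $0\le r\le1$. Then $U(x,1)$ is comparable to $1-Y(x)$. Set
$$\mu(x)=\int_{x-1}^{x+1}\Big(U(x',1)+\int_0^1U(x',r)\,dr\Big)dx'.$$
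All derivatives of $U$ and $Y$ are bounded. By interpolation, the $C^2$ norms of $U$ and $Y-1$ over $[x-1,x+1]$ are at most $C_\epsilon\mu(x)^{1-\epsilon}$ for every $\epsilon\in(0,1)$. Linearising (1) and (2), with quadratic errors, gives
$$\Delta U=O(\mu^{3/2}),\qquad (-\sigma U_{xx}+\omega U-U_r)\big|_{r=1}=O(\mu^{3/2}). \tag{6}$$

Let $\lambda=\liminf_{x\to+\infty}(-x^{-1}\log\mu(x))\ge0$. Harnack's inequality along $y=b/2$ shows that $\lambda<\infty$. For $0<\delta<1$ and $s>0$ put
$$w(x)=e^{\lambda x}\,\mathrm{sech}(\delta(x-s)),\qquad M=\int_{\mathbb R}\mu w\,dx.$$
Then $|w''-\lambda^2w|\le C\delta w$, and $\mu^{1-\epsilon}w$ is integrable for small $\epsilon$.

Along a sequence $s\to\infty$ we have $\mu(s)\ge e^{-(\lambda+\delta/2)s}$, and hence $M\ge ce^{-\delta s/2}$. Any fixed bounded interval contributes only $O(e^{-\delta s})$ to $\int\mu^{3/2}w$, and $\mu\to0$ at infinity. We can therefore fix $s$ with $\int\mu^{3/2}w\le\delta M$.

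Define $\phi(r)=M^{-1}\int U(x,r)w(x)\,dx\ge0$. Then $\phi(0)=0$, and $\phi(1)+\int_0^1\phi$ lies between positive constants independent of $\delta$. Multiplying (6) by $w/M$ and integrating by parts gives
$$\|\phi''+\lambda^2\phi\|_{L^1(0,1)}+\big|(\omega-\sigma\lambda^2)\phi(1)-\phi'(1)\big|\le C\delta .$$

As $\delta\to0$, a subsequence of these functions converges in $C^1$ to a nonzero, nonnegative multiple of $\sin(\lambda r)/\lambda$, read as $r$ if $\lambda=0$. The limit is a nonnegative function, so $\lambda\le\pi$. The boundary condition excludes $\lambda=\pi$ and gives $\omega=\lambda\cot\lambda+\sigma\lambda^2\le\omega_*(\sigma)$. ∎

## 4. A priori estimates for periodic surfaces

From now on $\omega>1$, $\omega\neq2$ and $\sigma>1/3$. In this section $Y$ is smooth, positive and $\ell$-periodic, and integrals are over one period. Put
$$L=\int\big(\sqrt{1+Y'^2}-1\big)dx,\qquad W(Y)=S\ell-\int_\Omega\big(\tfrac12|\nabla\psi|^2+\omega\psi+\tfrac12\big).$$
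Hadamard's formula gives $\delta W=\int\frac12(q^2-1)\,\delta Y\,dx$. So (2) is the Euler–Lagrange equation of $\sigma L+W$.

Use $\psi^{Y(x)}(y)$ as a competitor in Dirichlet's principle, and minimise on each vertical segment for the opposite bound. This gives
$$\int V(Y)\,dx-\tfrac12\int_\Omega\big(\partial_x\psi^{Y(x)}\big)^2\ \le\ W\ \le\ \int V(Y)\,dx-\tfrac12\int_\Omega\psi_x^2 . \tag{7}$$

### Conformal variables

Let $z=x+iy$ map the strip $\{\alpha+i\beta:0<\beta<1\}$ conformally onto $\Omega$, taking bottom to bottom and top to top, with $z'$ periodic. The map is smooth, with $z'\ne0$, up to the boundary. On the top we regard $Y$ as a function of $\alpha$.

Let $K$ be the Dirichlet–Neumann operator of the strip with zero data on the bottom. Its symbol is $\xi\coth\xi\le1+\xi^2/3$, and
$$Kf(\alpha)=f(\alpha)+\mathrm{p.v.}\!\int_{\mathbb R}\frac{\pi\,(f(\alpha)-f(\alpha'))}{4\sinh^2(\pi(\alpha-\alpha')/2)}\,d\alpha'. \tag{8}$$
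On the top $x_\alpha=y_\beta=KY$, so $\int Y\,d\alpha=\ell$.

**Lemma 5.** With $|z'|$ evaluated on the top,
$$q\,|z'|\ge m+\tfrac12\omega Y^2,\qquad W\ge\int YV(Y)\,d\alpha-\tfrac13\max|z'|\cdot L. \tag{9}$$

*Proof.* Let $\mathcal H$ be harmonic, equal to $Y^2$ on the top and to $0$ on the bottom. Put $v=\frac12(y^2-\mathcal H)$, so that $\psi=-m(1-\beta)+\omega v$. On the top,
$$\psi_\beta=m+\omega\big(YKY-\tfrac12K(Y^2)\big).$$
The first inequality follows from (8) and $A(A-B)-\frac12(A^2-B^2)=\frac12(A-B)^2$.

Green's formula gives
$$\int_\Omega(1-\beta)=\tfrac12\int Y^2d\alpha,\qquad -\int_\Omega v=\int_\Omega|\nabla v|^2=\int\big(\tfrac13Y^3KY-\tfrac14Y^2K(Y^2)\big)d\alpha .$$
Hence
$$W=\int\Big(SY-\tfrac12m^2+\tfrac12\omega mY^2-\tfrac12YKY+\omega^2\big(\tfrac16Y^3KY-\tfrac18Y^2K(Y^2)\big)\Big)d\alpha .$$
If $K$ is replaced by the identity, the integrand becomes $YV(Y)$. By (8), this replacement can only decrease the integral of the quartic terms, because
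$$\tfrac16(A^3-B^3)(A-B)-\tfrac18(A^2-B^2)^2=\tfrac1{24}(A-B)^4 .$$
Finally, with $ds=|z'|d\alpha$,
$$\tfrac12\int Y(K-1)Y\,d\alpha\le\tfrac16\int Y_\alpha^2\,d\alpha=\tfrac16\int|z'|\sin^2\theta\,ds\le\tfrac13\max|z'|\int(1-\cos\theta)\,ds,$$
and the last integral is $L$. ∎

So the energy controls $L$ once we know that $\max|z'|<3\sigma$ and have a suitable lower bound for $V(Y)$.

### A Schwarz lemma

Suppose $Y$ is nonconstant, and let $H=\max Y$. Fix $0\le k<\pi/H$ and put $g(y)=\sin(ky)/k$, with $g(y)=y$ if $k=0$. Let $\lambda$ be the maximum of $\varrho=|z'|/g(y)$ over the top.

At the highest crest, (8) gives $|z'|=KY>H$. Therefore
$$\lambda=\tau/\sin\tau\quad\text{for some }\tau\in(kH,\pi).$$
Both $\varrho$ and $\varrho_\tau=\tau/\sin(\tau\beta)$ solve $\Delta\log\varrho=\varrho^2$ in the strip. Their ratio tends to $1$ at the bottom and is at most $1$ on the top. The equation rules out a positive interior maximum of $\log(\varrho/\varrho_\tau)$. So $\varrho\le\varrho_\tau$ throughout the strip.

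At a top point where $\varrho=\lambda$, we thus have $\partial_\beta\log(\varrho/\varrho_\tau)\ge0$. There $\partial_\beta\log|z'|=-\kappa|z'|$ and $y_\beta=|z'|\cos\theta$. It follows that
$$g'(Y)\cos\theta+g(Y)\,\kappa\le\cos\tau\quad\text{at some surface point}. \tag{10}$$
By (9), we also have
$$q\ge\frac{(m+\omega Y^2/2)_+}{\lambda\,g(Y)}\quad\text{at every surface point}. \tag{11}$$

We need one more elementary fact. For a function $\chi\ge0$,
$$-\kappa\le\chi(Y)\ \text{ everywhere}\quad\Longrightarrow\quad1-\cos\theta\le\int_Y^H\chi(y)\,dy. \tag{12}$$
To see this, follow the surface uphill to the first point where $\theta=0$, and use $d(\cos\theta)=-\kappa\,dY$.

### The two parameter ranges

Since $\omega_*(3/4)>2$, it suffices to prove Theorem 1 in the following cases.

* **Case A:** $\omega\le\omega_*(\sigma)$.
* **Case B:** $\sigma\ge3/4$ and $\omega>2$.

In Case A, $a$ denotes the maximiser in (3). That equation shows that
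$$a>\pi/2\quad\Longrightarrow\quad 2\sigma>1\ \text{ and }\ 2\sigma a\sin a>1. \tag{13}$$

**Lemma 6.** Assume Case A. For $0<s\le1$ and $t=1-s$, put
$$Q_D(s)=\Big(\frac mD+\frac{\omega Ds^2}2\Big)_+\frac{\sin a}{\sin as},\qquad \phi(s)=a\min\Big\{\sin at,\ \frac{\cos as-\cos a}{\sin as}\Big\}.$$
For all sufficiently small $\delta>0$,
$$D(1-Q_D^2)\le2\sigma\phi\qquad\text{when } Y_0/4\le s\le1,\quad 1\le D\le1+\delta .$$

*Proof.* We first prove strict inequality for $D=1$ and $0<s<1$. Put $\Gamma=\sin as/\sin a$ and $N=1-\omega_*(1-s^2)/2$. Since $\omega\le\omega_*$, we have $Q_1\ge N/\Gamma$. Hence
$$1-Q_1^2\le2(1-N/\Gamma). \tag{14}$$

*The second entry of the minimum.* Concavity gives $\sin ay\ge y\sin a$ on $[0,1]$. Integrating over $[s,1]$ gives
$$\frac{\omega_*}a(\cos as-\cos a)\ge(1-N)\sin a .$$
We also have the identity
$$-\cot a\,(\cos as-\cos a)=\sin as-\sin a+\frac{1-\cos at}{\sin a}.$$
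Add these and use $\sigma a=\omega_*/a-\cot a$. We get $\sigma a(\cos as-\cos a)>(1-N/\Gamma)\sin as$, which suffices by (14).

*The first entry.* Put $v=\sin(at)/a$ and $u=\sigma a^2v$. We must show $1-Q_1^2<2u$, so we may assume $u\le1/2$.

Then $a^2t\le3$. Otherwise $a>\sqrt3>\pi/2$ and $3/a<at<a$, so $\sin at\ge\min\{\sin(3/a),\sin a\}$. Since $a\sin(3/a)>\sqrt3/\sqrt2>1$, (13) would give $u>1/2$.

Let $c=a\cot a$. Then $\Gamma=\cos at-cv$ and $\omega_*=c+\sigma a^2$, so
$$N-\Gamma(1-u)=(1-u)(1-\cos at)+\omega_*\big(v-t+\tfrac12t^2\big)-cuv .$$
The first term is at least $a^2v^2/4>0$. The second is at least $t^2(3-a^2t)/6\ge0$. So the sum is positive if $c\le0$.

If $c>0$, then $a<\pi/2$ and $\sigma<1/2$. Since $c\le1-a^2/3$ and $v\le t$, the second term is at least $cv^2/2$. The sum is therefore at least
$$v^2\big(\tfrac14a^2-\tfrac12c(a^2-1)\big).$$
This is clearly positive if $a\le1$. If $a>1$, it is positive because $c(a^2-1)\le(1-a^2/3)(a^2-1)\le1/3$.

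Thus $N/\Gamma>1-u$, and (14) gives the claim.

*Varying $D$.* At $(s,D)=(1,1)$ both sides of the asserted inequality vanish, and $\partial_D[D(1-Q_D^2)]=-2(\omega-1)<0$. So near that point the left side decreases in $D$. On the remaining compact range of $s$, use the strict inequality and continuity. ∎

We now fix heights $1<H_1<H_2<2$ such that
$$H_2-Y_0<2\sigma,\qquad Y_0H_2\le Y_1. \tag{15}$$

*In Case A*, take $H_1=1+\delta/2$ and $H_2=1+\delta$. Choose $\delta$ so small that Lemma 6 and (15) hold, and that every $p\le(1+\delta)/(2\sigma)$ satisfies
$$p<2,\qquad 2p(1-a\cot a)<a^2,\qquad p<\min\{1,a\sin a\}\ \text{ if }a>\pi/2. \tag{16}$$
This is possible because (15) and (16) hold strictly at $\delta=0$. For (16), use $\sigma>1/3$, $\omega_*>1$ and (13). For (15), only $1-Y_0<2\sigma$ with $\sigma<1/2$ needs comment. In that case $\omega<\pi^2/8<5/4$, so $Y_1>3/5$ and $Y_0>1/3$.

*In Case B*, take $H_1=1+4/(5\omega)$ and $H_2=1+1/\omega=(3-Y_1)/2$. Then $H_2<3/2\le2\sigma$. The second inequality in (15) reduces to $Y_1(3-Y_1)^2\le4$, which holds on $[0,1]$.

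### The main estimate

**Proposition 7.** There is a constant $z_*=z_*(\sigma,\omega)<3\sigma$ with the following property. Let $Y$ be smooth, periodic and nonconstant, with
$$Y_0/2\le Y\le H_2,\qquad 2\sigma\kappa\ge q^2-1 .$$
Then $Y<H_1$, and $|z'|\le z_*$ on the top. In Case A, moreover, $Y<1$ and $|\theta|\le a(1-Y)$.

*Proof in Case A.* Put $D=\max\{H,1\}$ and $p=D/(2\sigma)$. Apply the Schwarz lemma with $k=a/D$. Write $s=Y/D$, $t=1-s$ and $\operatorname{sinc}x=\sin x/x$. We claim that $\tau\le a$.

Suppose $\tau>a$, and put $\nu=(\operatorname{sinc}\tau/\operatorname{sinc}a)^2\in(0,1)$. By (11), $q^2\ge\nu Q_D(s)^2$. Lemma 6 and (12) then give
$$-D\kappa\le\nu\phi(s)+(1-\nu)p,\qquad \cos\theta\ge\nu\cos at+(1-\nu)(1-pt).$$
Insert these bounds in (10), which reads
$$\cos as\,\cos\theta+\frac{\sin as}a\,D\kappa\le\cos\tau .$$
If $\cos as\ge0$, use the first entry of $\phi$. If $\cos as<0$, use the second entry together with $\cos\theta\le1$. In both cases we obtain
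$$\cos\tau\ge\nu\cos a+(1-\nu)Z(s),\qquad Z(s)=\cos as-p\Big(t\,(\cos as)_++\frac{\sin as}a\Big).$$

We check that $Z(s)\ge Z(1)=\cos a-p\operatorname{sinc}a$. Where $as<\pi/2$, we have $Z'=-a(1-pt)\sin as$. Where $as>\pi/2$, we have $Z'=-a\sin as-p\cos as\le p-a\sin a$.

* If $a>\pi/2$, then $Z$ is decreasing by (16).
* If $a\le\pi/2$, then $Z'$ can change sign only from positive to negative, so the minimum is at an endpoint. Convexity of $1-\cos$ gives $1-\operatorname{sinc}a\le\frac12(1-\cos a)$. Hence $Z(0)-Z(1)=1-\cos a-p(1-\operatorname{sinc}a)\ge0$.

It follows that $\cos\tau\ge\cos a-(1-\nu)p\operatorname{sinc}a$. Equivalently,
$$B(\tau)\le B(a),\qquad\text{where }B(x)=-\cos x+p\,\frac{\operatorname{sinc}^2x}{\operatorname{sinc}a}.$$
On the other hand,
$$B'(x)=\sin x\,\Big(1-\frac{2pJ(x)}{\operatorname{sinc}a}\Big),\qquad J(x)=\frac{\sin x-x\cos x}{x^3}=\int_0^1r^2\operatorname{sinc}(rx)\,dr .$$
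The function $J$ decreases on $(0,\pi)$. By (16), $2pJ(a)/\operatorname{sinc}a=2p(1-a\cot a)/a^2<1$. So $B'>0$ on $[a,\pi)$, a contradiction.

Thus $aH/D=kH<\tau\le a$. This forces $H<D$, so $D=1$ and $H<1$. It also gives $|z'|\le\sin(aY)/\sin a$ on the top.

This last bound is at most $1$ if $a\le\pi/2$. Otherwise, by (3), it is at most $1/\sin a\le2\sigma$. So we may take $z_*=\max\{1,2\sigma\}<3\sigma$.

Finally, (11) and Lemma 6 give $-\kappa\le a\sin(a(1-Y))$. By (12), $|\theta|\le a(1-Y)$.

*Proof in Case B.* Take $k=0$. Since $m<0$, at points with $Y\ge1$ inequality (11) gives
$$\lambda q\ge1+\tfrac12\omega(Y-1)\ge Y. \tag{17}$$
So $-\kappa\le\frac23\chi(Y)$, where $\chi(y)=1$ for $y\le1$ and $\chi(y)=(1-y^2/\lambda^2)_+$ for $y>1$. Since $\chi$ is nonincreasing, (10) and (12) give
$$1-\cos\tau\le\tfrac23\Big(\int_Y^H\chi+Y\chi(Y)\Big)\le\tfrac23\int_0^H\chi .$$
As $H<3/2$, we first get $\tau<\pi/2$, and so $\lambda<\pi/2$. Consequently
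$$\int_0^H\chi\le1+\int_1^{\pi/2}\Big(1-\frac{4y^2}{\pi^2}\Big)dy=\frac\pi3+\frac4{3\pi^2}<\frac65 .$$
Hence $\cos\tau>1/5$, and $\lambda<5\arccos(1/5)/\sqrt{24}<7/5$.

At the highest crest $\kappa\le0$, so $q\le1$ there. Now (17) gives $H<1+4/(5\omega)=H_1<7/5$. Therefore $|z'|\le\lambda H<2$, and we take $z_*=2<3\sigma$. ∎

## 5. Proof of Theorem 1

### Step 1. A modified functional

By (15), we can choose $b_0\in(Y_0/2,Y_0)$ and $p_0>0$ with
$$H_2-b_0<2\sigma\big(1-(1+p_0^2)^{-1/2}\big). \tag{18}$$
Fix smooth functions $F,T,\Pi$ as follows.

* $F$ is even, $F''$ lies between positive constants, and $F(p)=\sqrt{1+p^2}-1$ for $|p|\le p_0$. The function $G(p)=pF'(p)-F(p)$ increases with $|p|$ and equals $1-(1+p^2)^{-1/2}$ for $|p|\le p_0$.
* $0\le T'\le1$, with $T(h)=h$ for $h\ge b_0$ and $T(h)=b_0/2$ for $h\le0$.
* $\Pi'\ge0$, with $\Pi=0$ on $(-\infty,H_1]$, $\Pi'>1/2$ on $[H_2,\infty)$, and $\Pi(h)\ge h^2$ for large $h$.

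Let $R$ be large, $\ell\in[R,2R]$ and $0<\epsilon\le1/(2R)$. Let $\rho$ be a fixed even nonnegative mollifier, rescaled to have support $[-\epsilon\ell,\epsilon\ell]$. For $\ell$-periodic $f\in H^1$ define
$$I_\ell(f)=\int_0^\ell\big(\sigma F(f')+\Pi(f)\big)dx+W(Y),\qquad Y=T(\rho*f).$$
After rescaling $x$ by $\ell$, all these functionals act on $H^1(\mathbb R/\mathbb Z)$. Because of the mollifier, they are jointly $C^1$ in $(\ell,f)$, with gradients locally Lipschitz in $f$.

Critical points are smooth and satisfy
$$\sigma\big(F'(f')\big)'=\rho*\big[\tfrac12(q^2-1)\,T'(\rho*f)\big]+\Pi'(f). \tag{19}$$
Differentiating with the rescaled $f$ held fixed gives
$$\partial_\ell I_\ell(f)=-\frac1\ell\int_0^\ell\big(\sigma G(f')-\Pi(f)+\Phi-S\big)dx. \tag{20}$$

We also need the linearisation at the flat state. By flattening the domain and using Schauder theory, the map $Y\mapsto\frac12(q^2-1)$ is smooth near $Y=1$ from $C_b^{2,1/2}(\mathbb R)$ to $C_b^{1,1/2}(\mathbb R)$. Its derivative at $1$ is $\omega-K$, where $K$ now acts in $x$.

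### Step 2. The mountain pass

In this step and the next, $R$ and $\epsilon$ are fixed.

*Compactness.* A competitor for $\psi$ supported in $0\le y\le b_0/2$ gives $W\ge-C\ell-\frac12\int Y\,dx$. So $I_\ell$ is bounded below. On sublevel sets, $\|f'\|_{L^2}$ and $\max f$ are bounded, uniformly for $\ell\in[R,2R]$. The derivative (20) is then uniformly bounded on the union of these sets.

Consider a Palais–Smale sequence $f_n$ at a positive level. If it were unbounded, then $f_n<0$ everywhere along a subsequence. Testing with $f_n$ minus its mean would give $f_n'\to0$ in $L^2$. The level would then be $\ell V(b_0/2)<0$, a contradiction.

So the sequence is bounded. It has a strongly convergent subsequence, because $F$ is uniformly convex and the other terms have compact gradients.

*Geometry.* Let $f$ be near $1$ in $H^1$, and put $v=\rho*(f-1)$. Then
$$W=\tfrac12\int v(\omega-K)v+O(\|f-1\|_{H^1}^3).$$
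Jensen's inequality gives $\int F(f')\ge\int F(v')$. Using $\xi\coth\xi\le1+\xi^2/3$, we obtain
$$I_\ell(f)\ge(\sigma-\tfrac13)\int F(f')+\tfrac12(\omega-1)\int v^2-C\|f-1\|^3_{H^1}.$$
Since $v$ and $f-1$ have the same mean, $I_\ell(f)\ge c\|f-1\|_{H^1}^2$ near $1$.

The constants with $I_\ell<0$ are exactly those below $Y_0$. Let $c(\ell)>0$ be the mountain-pass level over paths from $1$ to this set of constants.

Consider the path
$$f_s=\max\big\{b_0,\ \min\{1,\ 1+\operatorname{dist}(x,\ell\mathbb Z)-s\}\big\},\qquad0\le s\le1+\ell/2 .$$
In each period, $|f_s'|\le1$, and $f_s'=0$ outside a set of measure $2$. Also $Y\in\{b_0,1\}$ outside a set of measure $6$. Since $V(b_0)<0=V(1)$, the upper bound in (7) gives
$$0<c(\ell)\le C_0,$$
with $C_0$ independent of $R$, $\ell$ and $\epsilon$.

### Step 3. Choosing the period

Put $e=2C_0/R$. We claim that for some $\ell\in[R,2R]$ there is a critical point $f$ with
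$$I_\ell(f)=c(\ell),\qquad \partial_\ell I_\ell(f)\ge-e. \tag{21}$$

Let $M$ bound (20) on the union of the sets $\{I_\ell\le C_0+1\}$. Then $c(\ell)$ is Lipschitz.

Suppose the claim fails, and fix $\ell<2R$. The critical set at level $c(\ell)$ is compact. So it has a neighbourhood $\mathcal U$ on which $\partial_\ell I_{\ell'}<-e$ for all $\ell'$ near $\ell$.

For small $h>0$, take a path on which $I_\ell\le c(\ell)+h^2$, and apply the negative gradient flow of $I_\ell$ for unit time. The flow fixes $1$ and preserves the set of constants below $Y_0$, so the new path is admissible. Let $f$ be a point on it.

* If $I_\ell(f)<c(\ell)-(M+e)h$, then $I_{\ell+h}(f)\le c(\ell)-eh$.
* Otherwise its trajectory lost only $O(h)$ in energy. So $f$ is within $O(\sqrt h)$ of a point with gradient $O(\sqrt h)$ and energy $c(\ell)+O(h)$. By the Palais–Smale property, $f\in\mathcal U$ for small $h$. Hence $I_{\ell+h}(f)\le c(\ell)+h^2-eh$.

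Thus $c'(\ell)\le-e$ almost everywhere. This gives $c(2R)\le C_0-2C_0<0$, a contradiction. So (21) holds.

### Step 4. Removing the mollifier

Let $f$ satisfy (21). The first term on the right of (19) is at least $-1/2$. Evaluating (19) at a maximum of $f$ gives $f<H_2$.

Moreover $(F'(f'))'\ge-1/(2\sigma)$, so periodicity gives $|F'(f')|\le R/\sigma$. Finally $\max f>0$, since otherwise (19) would make $f$ a constant of negative energy.

So $f$ and $Y$ have Lipschitz norms bounded independently of $\epsilon$. Lemma 3 and (19) bound $F'(f')$ in $C^\gamma$. The bootstrap then bounds all derivatives, independently of $\epsilon$.

Next we show that $f$ stays away from $1$. The operator $A=-\sigma\partial_x^2+\omega-K$ has a smooth elliptic symbol, which is at least $\omega-1+(\sigma-\frac13)\xi^2$. It is therefore an isomorphism from $C_b^{2,1/2}(\mathbb R)$ to $C_b^{0,1/2}(\mathbb R)$.

If $\eta=f-1$ is small in $C_b^{2,1/2}$, then (19) gives
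$$\|A\eta\|_{C^{0,1/2}}\le C\big(\epsilon\ell+\|\eta\|_{C^{2,1/2}}\big)\|\eta\|_{C^{2,1/2}} .$$
Since $c(\ell)>0$, we have $\eta\ne0$. Hence, once $\epsilon\ell$ is small,
$$\|f-1\|_{C^{2,1/2}}\ge\delta_1, \tag{22}$$
where $\delta_1>0$ depends only on $\sigma$ and $\omega$.

Let $\epsilon\to0$ along a subsequence. We obtain a period $\ell\in[R,2R]$ and a smooth $f\le H_2$. This function satisfies (22) and solves (19) without the mollifier, with $Y=T(f)$. Its energy is at most $C_0$. By (4), the quantity
$$E=\sigma G(f')-\Pi(f)+\Phi-S$$
is constant. By (20) and (21), $E\le2C_0/R$.

### Step 5. Removing the other modifications

Suppose $b=\min Y<Y_0$. By (15), Lemma 4 applies at a minimum point of $f$, and it gives $V(b)\ge-E$. In view of the shape of $V$, we have in every case
$$V(Y)\ge-2C_0/R\quad\text{everywhere}. \tag{23}$$
For large $R$ this forces $Y>b_0$. Hence $f=Y$.

We have $(G(Y'))'=Y'(F'(Y'))'$ and $\sigma(F'(Y'))'\ge-1/2$. Integrating uphill as in (12) gives $2\sigma G(Y')\le H_2-b_0$. By (18), $|Y'|<p_0$. The equation is therefore
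$$2\sigma\kappa=q^2-1+2\Pi'(Y).$$

Its only constant solutions are $1$ and $Y_1$. The first is excluded by (22). The second has energy $\ell V(Y_1)>C_0$ for large $R$. So $Y$ is nonconstant, and Proposition 7 applies.

It gives $Y<H_1$, so the term $\Pi$ vanishes. Thus $Y$ solves the original problem (1)–(2).

### Step 6. The solitary limit

In this step, constants are independent of $R$. By (9), (23), Proposition 7 and $\int Y\,d\alpha=\ell\le2R$,
$$C_0\ge\sigma L+W\ge(\sigma-z_*/3)L-4C_0 .$$
Since $z_*<3\sigma$ and $|Y'|<p_0$, we obtain $\int_0^\ell Y'^2dx\le C$.

We have $|\partial_x\psi^{Y(x)}|\le C|Y'|$. So (7) yields
$$\int_\Omega\psi_x^2\le C,\qquad\int_0^\ell V(Y)\,dx\le C .$$
The definitions of $W$ and $E$ give the identity
$$\sigma L+W+E\ell=\sigma\int_0^\ell Y'\sin\theta\,dx-\int_\Omega\psi_x^2 .$$
Hence $E\ell\ge-C$. Together with $E\le2C_0/R$, this shows that $E\to0$ as $R\to\infty$.

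Since $b_0\le Y\le H_1$ and $|Y'|\le p_0$, the bootstrap bounds all derivatives uniformly in $R$. By (22) and interpolation, we can translate so that $|Y(0)-1|\ge\delta_2>0$, with $\delta_2$ independent of $R$.

Let $R\to\infty$ along a subsequence. The limit is a smooth solution of (1)–(2) on $\mathbb R$, with bounded derivatives and $Y(0)\ne1$. By (23), Fatou's lemma and $E\to0$, it satisfies
$$Y\ge Y_0,\qquad\int_{\mathbb R}\big(Y'^2+V(Y)\big)dx<\infty,\qquad\sigma(1-\cos\theta)+\Phi\equiv S .$$

Every limit of translates $Y(\cdot+x_n)$ with $|x_n|\to\infty$ is therefore a constant $h$. It satisfies $V'(h)=0$ by (2), and $V(h)=0$ by the last identity. So $h=1$. Thus $Y\to1$ and $Y'\to0$ at infinity, and $Y$ is a solitary wave. Since $V''(1)=\omega-1>0$, we also have $Y-1\in H^1(\mathbb R)$.

In Case A, the bounds $Y\le1$ and $|\theta|\le a(1-Y)$ pass to the limit. They imply $|Y'|\le C(1-Y)$. Since $Y\not\equiv1$, Gronwall's inequality gives $Y<1$ everywhere. This proves Theorem 1. ∎
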